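\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Nn}{\mathbb N}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title[Poisson-Nijenhuis hierarchies on Courant algebroids]{The exact range of Poisson-Nijenhuis hierarchies on Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunes, Laurent-Gengoux and Nunes da Costa proved that a Poisson-Nijenhuis pair $(J,I)$ on a pre-Courant algebroid $(E,\Theta)$ yields compatible Poisson tensors $I^nJ$ for all the deformed structures $\Theta_k$, provided that an additional cocycle condition holds. We determine what is true without this condition. The identity $(\Theta_k)_{I^mJ,I^nJ}=0$ always holds when $k+m+n\neq1$. It can fail when $k+m+n=1$, even on the standard Courant algebroid of $\Rr^8$. We also remove the assumption that $I$ is Nijenhuis, and give finitely many necessary and sufficient conditions for the existence of the hierarchy. The resulting theorem contains the Magri-Morosi hierarchy of Poisson bivectors for an arbitrary recursion operator.
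\end{abstract}

\maketitle

\section*{Introduction}

This article determines the hypotheses under which two anti-commuting tensors on a Courant algebroid generate a hierarchy of Poisson tensors. We first recall the known hierarchies, their limitations, and the origin of the method that we use. We then state our results and describe the sections.

\subsection{On Poisson-Nijenhuis structures, Poisson-Nijenhuis pairs and polynomial methods}

\subsubsection*{\bf Poisson-Nijenhuis structures}
If a Poisson bivector $\pi$ is compatible with a Nijenhuis tensor $N$, then the bivectors $N^n\pi$ are Poisson and pairwise compatible. This is due to Magri and Morosi \cite{MM} on manifolds and to Kosmann-Schwarzbach and Magri \cite{KSM} on Lie algebroids. Related hierarchies on Lie algebroids are constructed in \cite{AN}.

\subsubsection*{\bf Poisson-Nijenhuis pairs}
Nijenhuis tensors on Courant algebroids were studied in \cite{CGM,Gr,KS11}; a different notion, based on linear tensors on the total space, appears in \cite{BDN}. Antunes, Laurent-Gengoux and Nunes da Costa \cite{ALN} introduced Poisson-Nijenhuis pairs $(J,I)$ of skew-symmetric tensors on a pre-Courant algebroid $(E,\Theta)$. Write $\Theta_k$ for the structure obtained from $\Theta$ by $k$ deformations by $I$. Their main theorem on these pairs \cite[Theorem 3.19]{ALN} assumes the cocycle condition
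\begin{equation}\label{cocycle}
\Theta_{\{J,\{I,J\}\}}=0.
\end{equation}
It concludes that, for each $\Theta_k$, the tensors $I^nJ$ are pairwise compatible Poisson tensors and the pairs $(I^nJ,I^{2m+1})$ are Poisson-Nijenhuis. Their theorem on deforming-Nijenhuis pairs \cite[Theorem 3.7]{ALN} has a similar additional hypothesis.

Besides (\ref{cocycle}), there is a second restriction. On $TM\oplus T^*M$, with $M$ connected, a skew-symmetric Nijenhuis tensor has scalar square \cite{CGM,Gr}. So the theorem applies to a classical structure $(\pi,N)$ only when $N^2$ is scalar. We are not aware of later work that lifts either restriction for these pairs.

\subsubsection*{\bf Polynomial methods}
Expressions built from a bracket and one endomorphism can be encoded by polynomials in three variables; see Bogoyavlenskij \cite{Bo} and Kosmann-Schwarzbach \cite{KS17}. Aldi, Grandini and Da Silva applied this to the Dorfman bracket \cite{AG,ADG1} and extended it to commuting families \cite{ADG2}. The shifted torsion that appears below is taken from \cite{AG,ADG1}. We use the same encoding for two \emph{anti-commuting} tensors, for which the polynomial ring is replaced by a skew polynomial ring.

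\subsection{Purpose and content of the article}

Let $I$ and $J$ be anti-commuting skew-symmetric tensors. We call $k+m+n$ the \emph{level} of the expressions $(\Theta_k)_{I^mJ,I^nJ}$ and $C_{\Theta_k}(I^mJ,I^nJ)$, where $C$ denotes the concomitant. We prove the following.

\begin{enumerate}
\item \emph{Without the cocycle condition.} For every Poisson-Nijenhuis pair, we have $(\Theta_k)_{I^mJ,I^nJ}=0$ at all levels other than $1$. At level $1$, this identity is equivalent to (\ref{cocycle}) (Theorem \ref{main}), and it can fail on $T\Rr^8\oplus T^*\Rr^8$ (Example \ref{exone}). The concomitants of level other than $1$ vanish even if the assumption $C_\Theta(I,J)=0$ is dropped as well (Theorem \ref{thmnij}).
\item \emph{Without the Nijenhuis condition.} The hierarchy of compatible pairs exists if and only if $C_\Theta(I,I^nJ)=0$ for $n=0,1,2$ (Theorem \ref{thmthree}). If this holds and $J$ is Poisson, then $(\Theta_k)_{I^mJ,I^nJ}=0$ at all levels other than $1$ and $2$ (Theorem \ref{thmstrong}). Both exceptions occur (Example \ref{extwo}), and both disappear exactly when (\ref{cocycle}) holds. This covers every classical Poisson-Nijenhuis structure.
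\item \emph{Without any assumption.} The tensors $I^nJ$ are pairwise compatible Poisson tensors for all the $\Theta_k$ if and only if $J$, $IJ$ and $I^2J$ are so for $\Theta$ (Theorem \ref{thmfinite}). None of these six equations can be omitted.
\end{enumerate}

Thus the theorem of \cite{ALN} becomes false if (\ref{cocycle}) is simply deleted, and item (1) says precisely how much of it survives.

In Section 1 we set up the calculus of trilinear forms. Section 2 deals with compatible pairs and Section 3 with Poisson tensors. In Section 4 we apply the results to Poisson-Nijenhuis and deforming-Nijenhuis pairs. We show there that (\ref{cocycle}) is automatic when $\ker I=\ker I^2$. We also show that, on a Courant algebroid, the structures $\Theta_k$ and $\Theta_{I^nJ}$ of a Poisson-Nijenhuis pair are pairwise compatible Courant structures, with no exceptional level. Section 5 contains the examples proving sharpness.

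\section{Skew-symmetric tensors and trilinear forms}

\subsection{Pre-Courant structures and their deformations}

Let $E\to M$ be a vector bundle with a non-degenerate symmetric bilinear form $\langle.,.\rangle$. A \emph{pre-Courant structure} consists of a bundle map $\rho:E\to TM$ and an $\Rr$-bilinear bracket on $\Gamma(E)$ such that the form $\Theta(X,Y,Z)=\langle[X,Y],Z\rangle$ satisfies
\begin{equation}\label{axioms}
\begin{aligned}
\Theta(X,Y,Z)+\Theta(X,Z,Y)&=\rho(X)\cdot\langle Y,Z\rangle,\\
\Theta(X,Y,Z)+\Theta(Y,X,Z)&=\rho(Z)\cdot\langle X,Y\rangle.
\end{aligned}
\end{equation}
It is a \emph{Courant structure} if the bracket satisfies the Jacobi identity. The form $\Theta$ determines the bracket and the anchor, so we identify it with the structure. The \emph{deformation} of $\Theta$ by a skew-symmetric endomorphism $K$ of $E$ is the pre-Courant structure
\[
\Theta_K(X,Y,Z)=\Theta(KX,Y,Z)+\Theta(X,KY,Z)+\Theta(X,Y,KZ).
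\]
Its anchor is $\rho K$. We write $\Theta_{K,L}=(\Theta_K)_L$, and similarly for longer sequences.

In the supergeometric description \cite{Ro,ALN}, pre-Courant structures are the elements of degree $3$ of a graded Poisson algebra, and skew-symmetric tensors are elements of degree $2$. The Poisson bracket is symmetric in degree $3$, one has $\Theta_K=\{K,\Theta\}$, and $\Theta$ is Courant if and only if $\{\Theta,\Theta\}=0$. Two Courant structures are \emph{compatible} if their Poisson bracket vanishes.

We use the terminology of \cite{ALN}. The \emph{concomitant} of $K$ and $L$ is
\[
C_\Theta(K,L)=\Theta_{K,L}+\Theta_{L,K}.
\]
A tensor $J$ is \emph{deforming} with constant $\eta\in\Rr$ if $\Theta_{J,J}=\eta\Theta$, and \emph{Poisson} if $\Theta_{J,J}=0$. Two Poisson tensors are \emph{compatible} if their concomitant vanishes. A tensor $I$ is \emph{Nijenhuis} if its torsion
\[
\mathcal T_\Theta I(X,Y)=[IX,IY]-I[IX,Y]-I[X,IY]+I^2[X,Y]
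\]
vanishes. Tensors $I$ and $J$ form a \emph{compatible pair} if $IJ=-JI$ and $C_\Theta(I,J)=0$. If moreover $I$ is Nijenhuis and $J$ is Poisson (respectively, deforming), then $(J,I)$ is a \emph{Poisson-Nijenhuis} (respectively, \emph{deforming-Nijenhuis}) \emph{pair}.

\subsection{The operators attached to two anti-commuting tensors}

From now on, $(E,\Theta)$ is a pre-Courant algebroid and $I,J$ are skew-symmetric tensors with $IJ=-JI$. The tensors $I^{2m+1}$ and $I^nJ$ are then skew-symmetric and anti-commute, for all $m,n\in\Nn=\{0,1,\dots\}$. When the indices $i,j,l$ occur together, they denote a permutation of $1,2,3$.

On $\Rr$-trilinear maps $\Gamma(E)^3\to C^\infty(M)$, let $x_i$ be the operator that applies $I$ to the $i$-th argument, and let $y_i$ be the operator that applies $J$ to it. Then
\begin{equation}\label{relations}
x_iy_i=-y_ix_i,\qquad\text{and all other pairs of these operators commute.}
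\end{equation}
Hence moving a polynomial of $R=\Rr[x_1,x_2,x_3]$ across $y_i$ changes the sign of $x_i$, and the squares $x_i^2$, $y_i^2$ are central. We set
\[
x=x_1+x_2+x_3,\qquad y=y_1+y_2+y_3,\qquad u_i=x-x_i,\qquad w_n=\sum_i y_ix_i^n.
\]
Deformation by $I$ is the operator $x$, and deformation by $I^nJ$ is $w_n$. In particular $w_0=y$ and $\Theta_k=x^k\Theta$. The following identities are immediate from (\ref{relations}):
\begin{gather}
(x_i-x_j)y_i=-y_iu_l,\label{move}\\
w_nx-xw_n=2w_{n+1},\label{wn}\\
y^2x-xy^2=4(y_2y_3u_1+y_1y_3u_2+y_1y_2u_3).\label{comm}
\end{gather}

The \emph{shifted torsion} of $I$ \cite{AG,ADG1} is the form
\[
S=u_1u_2u_3\Theta=\tfrac13(\Theta_{I,I,I}-\Theta_{I^3}).
\]

\begin{lem}\label{lemtorsion}
The form $S$ is totally skew-symmetric, and
\begin{align*}
\langle\mathcal T_\Theta I(X,Y),Z\rangle&=(u_1u_2\Theta)(X,Y,Z)\\
&=-(u_1u_3\Theta)(X,Z,Y)=(u_2u_3\Theta)(Z,X,Y).
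\end{align*}
In particular, $I$ is Nijenhuis if and only if $u_iu_j\Theta=0$ for all $i\neq j$. In that case, $I^{2m+1}$ is Nijenhuis for $\Theta_k$, for all $k,m\in\Nn$.
\end{lem}

\begin{proof}
The first equality follows from the skew-symmetry of $I$. For the same reason, $u_1$ annihilates the right-hand side of the first line of (\ref{axioms}), and $u_3$ annihilates that of the second line. Applying $u_1u_2$ to the first line and $u_1u_3$ to the second gives the other two equalities. Applying $u_1u_2u_3$ to both lines shows that $S$ is skew-symmetric. Finally, the torsion of $I^{2m+1}$ for $\Theta_k$ corresponds to the polynomial $(x_2^{2m+1}+x_3^{2m+1})(x_1^{2m+1}+x_3^{2m+1})x^k$, which is divisible by $u_1u_2$.
\end{proof}

All the exceptions that we shall meet are governed by the \emph{defect}
\[
D=\Theta_{I,J,J}-\Theta_{J,J,I}=(y^2x-xy^2)\Theta.
\]

\begin{lem}\label{lemdefect}
If $C_\Theta(I,J)=0$, then
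\[
\Theta_{\{J,\{I,J\}\}}=-4\,\Theta_{IJ^2}=-3D-4\,\Theta_{J,J,I}.
\]
If moreover $J$ is Poisson, then $(\ref{cocycle})$ is equivalent to $D=0$.
\end{lem}

\begin{proof}
By the Jacobi identity of the Poisson bracket, deformation by $\{J,\{I,J\}\}$ is the double commutator $[y,[x,y]]=2yxy-y^2x-xy^2$. By (\ref{wn}), it equals $-2[y,w_1]=-4\sum_iy_i^2x_i$. This gives the first equality. The second follows from $xy\Theta=-yx\Theta$.
\end{proof}

\section{Hierarchies of compatible pairs}

In this section we characterize the pairs $(I,J)$ that generate a hierarchy of compatible pairs. We then check that they include the pairs of \cite{ALN} and the classical ones.

\begin{defn}
The pair $(I,J)$ is \emph{strongly compatible} with respect to $\Theta$ if
\[
C_\Theta(I,J)=C_\Theta(I,IJ)=C_\Theta(I,I^2J)=0.
\]
\end{defn}

Put $\psi_j=y_ju_j\Theta$, and define an $R$-linear map on $R[t]$ by
\[
\Psi(F)=\sum_jF(x_j)\psi_j.
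\]
By (\ref{relations}),
\begin{equation}\label{concpsi}
C_\Theta(I,I^nJ)=(w_nx+xw_n)\Theta=2\sum_jy_jx_j^nu_j\Theta=2(-1)^n\Psi(t^n).
\end{equation}
By (\ref{move}),
\begin{equation}\label{psivalues}
\Psi(t-x_l)=-(y_i+y_j)u_iu_j\Theta,\qquad \Psi\big((t-x_i)(t-x_l)\big)=y_jS.
\end{equation}

\begin{thm}\label{thmthree}
The following conditions are equivalent:
\begin{enumerate}
\item[i)] $(I,J)$ is strongly compatible with respect to $\Theta$;
\item[ii)] $C_\Theta(I,J)=C_\Theta(I,IJ)=0$, and $S(JX,Y,Z)=0$ for all sections $X,Y,Z$;
\item[iii)] $(I^{2m+1},I^nJ)$ is a compatible pair with respect to $\Theta_k$, for all $k,m,n\in\Nn$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Psi(1)=\Psi(t)=0$, then (\ref{psivalues}) gives $\Psi(t^2)=y_1S$. So i) and ii) are equivalent. Clearly iii) implies i).

Assume i). The map $\Psi$ vanishes on $1,t,t^2$ and on the ideal generated by the monic cubic $(t-x_1)(t-x_2)(t-x_3)$. Hence $\Psi=0$. Write $a^{2m+1}+b^{2m+1}=(a+b)h(a,b)$, where $h$ is a symmetric polynomial. Then
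\begin{align*}
C_{\Theta_k}(I^{2m+1},I^nJ)&=2\sum_jy_jx_j^n\,(x_i^{2m+1}+x_l^{2m+1})\,x^k\Theta\\
&=2\sum_j(-x_j)^n(x-2x_j)^k\,h(x_i,x_l)\,\psi_j.
\end{align*}
Now $h(x_i,x_l)$ is a polynomial in
\[
x_i+x_l=x-x_j\quad\text{and}\quad x_ix_l=(x_1x_2+x_1x_3+x_2x_3)-x_j(x-x_j).
\]
So it equals $H(x_j)$, for some $H\in R[t]$ independent of $j$. The sum is therefore a value of $\Psi$, and it vanishes.
\end{proof}

\begin{prop}\label{propnijstrong}
If $I$ is Nijenhuis and $C_\Theta(I,J)=0$, then $(I,J)$ is strongly compatible.
\end{prop}

\begin{proof}
By Lemma \ref{lemtorsion} and (\ref{psivalues}), $\Psi$ vanishes on $t-x_1$ and on $(t-x_1)(t-x_2)$. By hypothesis it vanishes on $1$. These three polynomials span the same $R$-module as $1,t,t^2$.
\end{proof}

Let $(A,\mu)$ be a Lie algebroid, and let $\Theta=\mu$ be the associated Courant structure on $A\oplus A^*$. A tensor $N:A\to A$ and a bivector $\pi$ define
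\[
I_N=\begin{pmatrix}N&0\\0&-N^*\end{pmatrix},\qquad J_\pi=\begin{pmatrix}0&\pi^\sharp\\0&0\end{pmatrix}.
\]
The pair $(\pi,N)$ is a Poisson-Nijenhuis structure if $J_\pi$ is Poisson, $(I_N,J_\pi)$ is a compatible pair, and $N$ is Nijenhuis \emph{on $A$} (see \cite{ALN,AN}). The tensor $I_N$ need not be Nijenhuis on $A\oplus A^*$.

\begin{prop}\label{propclassical}
For every Poisson-Nijenhuis structure $(\pi,N)$ on a Lie algebroid, the pair $(I_N,J_\pi)$ is strongly compatible and $D=0$.
\end{prop}

\begin{proof}
We evaluate forms on triples whose entries are sections of $A$ or of $A^*$. The operators $x_i$ preserve the type of a triple. The form $\Theta$ vanishes unless exactly one entry is in $A^*$. Since $N$ is Nijenhuis, Lemma \ref{lemtorsion} shows that $u_iu_l\Theta$ vanishes when that entry is in position $j$.

The tensor $J_\pi$ annihilates $A$ and maps $A^*$ to $A$. So $\psi_j$ vanishes unless exactly two entries, including the $j$-th, are in $A^*$. Consider the triples whose entries in positions $i$ and $j$ are in $A^*$, the other one being in $A$. On these, $\psi_l=0$ and $(x_i-x_j)\psi_i=-y_iu_iu_l\Theta=0$. Therefore
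\[
\Psi(t^n)=x_j^n(\psi_i+\psi_j)=x_j^n\Psi(1)=0
\]
on these triples, and hence on all triples. Finally $J_\pi^2=0$, so $D=0$ by Lemma \ref{lemdefect}.
\end{proof}

\section{Hierarchies of Poisson tensors}

We study the tensors $I^nJ$ in three situations: when nothing is assumed, when $I$ is Nijenhuis, and when $(I,J)$ is strongly compatible. In the last two, $J$ may be any deforming tensor.

\subsection{A finite criterion}

Let $\mathcal B$ be the algebra of polynomials $F(s,t)$ with coefficients in $R$ that are symmetric in $s$ and $t$. Thus $\mathcal B=R[\sigma,\tau]$, where $\sigma=s+t$ and $\tau=st$. We grade $\mathcal B$ by the total degree in $x_1,x_2,x_3,s,t$. Define an $R$-linear map on $\mathcal B$ by
\begin{equation}\label{defphi}
\Phi(F)=\sum_iF(x_i,-x_i)\,y_i^2\Theta+2\sum_{i<j}F(-x_i,-x_j)\,y_iy_j\Theta.
\end{equation}
From (\ref{relations}) we get
\[
w_nw_mx^k=\sum_i(-1)^nx_i^{m+n}x^k\,y_i^2+\sum_{i\neq j}(-x_i)^n(-x_j)^m(x-2x_i-2x_j)^k\,y_iy_j.
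\]
Symmetrizing in $m$ and $n$, we obtain
\begin{equation}\label{concphi}
C_{\Theta_k}(I^mJ,I^nJ)=\Phi\big((x+2\sigma)^k(s^mt^n+s^nt^m)\big).
\end{equation}
In particular,
\begin{equation}\label{phivalues}
\Phi(1)=\Theta_{J,J},\qquad D=\Phi(x+2\sigma)-x\Phi(1)=2\Phi(\sigma)=2C_\Theta(J,IJ).
\end{equation}

\begin{lem}\label{lemsix}
Let $\mathcal K\subset\mathcal B$ be the ideal of polynomials that vanish at the six points $(x_i,-x_i)$ and $(-x_i,-x_j)$, $i<j$. Let $\mathcal L$ be the $R$-span of the polynomials $s^mt^n+s^nt^m$ with $m,n\leq2$. Then $\mathcal B=\mathcal L+\mathcal K$.
\end{lem}

\begin{proof}
The module $\mathcal L$ is spanned by $1,\sigma,\sigma^2,\tau,\sigma\tau,\tau^2$. Put $e_2=x_1x_2+x_1x_3+x_2x_3$ and $e_3=x_1x_2x_3$, and let
\[
G_1=\sigma(\sigma+x)-\tau+e_2,\qquad G_2=\tau(\sigma+x)-e_3.
\]
At $(-x_i,-x_j)$ we have $\sigma+x=x_l$, so $G_1=G_2=0$. At $(x_i,-x_i)$ we have $\sigma=0$, $\tau=-x_i^2$ and
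\[
x_iG_1+G_2=x_i^3-xx_i^2+e_2x_i-e_3=0.
\]
Hence $\mathcal K$ contains $\sigma G_1$, $\sigma G_2$ and $G_2^2+\tau G_1^2$.

Let $\mathfrak m=(x_1,x_2,x_3)\subset R$. Modulo $\mathfrak m\mathcal B$, these three elements generate the ideal $(\sigma^3-\sigma\tau,\ \sigma^2\tau,\ \tau^3)$ of $\Rr[\sigma,\tau]$. This ideal also contains $\sigma\tau^2$, so the quotient is spanned by $1,\sigma,\sigma^2,\tau,\sigma\tau,\tau^2$. Thus $\mathcal B=\mathcal L+\mathcal K+\mathfrak m\mathcal B$. All these $R$-modules are graded, and the result follows by induction on the degree.
\end{proof}

\begin{thm}\label{thmfinite}
The tensors $I^nJ$, $n\in\Nn$, are pairwise compatible Poisson tensors for every $\Theta_k$, $k\in\Nn$, if and only if $J$, $IJ$ and $I^2J$ are pairwise compatible Poisson tensors for $\Theta$.
\end{thm}

\begin{proof}
By (\ref{concphi}), the second condition says that $\Phi$ vanishes on $\mathcal L$. By (\ref{defphi}), $\Phi$ always vanishes on $\mathcal K$. So $\Phi=0$ by Lemma \ref{lemsix}, and (\ref{concphi}) gives the first condition. The converse is trivial.
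\end{proof}

\subsection{The case of a Nijenhuis tensor}

In this subsection we do not assume that $C_\Theta(I,J)=0$. Consider the following values of $(x_1,x_2,x_3)$:
\[
v_0=(1,1,1),\qquad v_1=(-1,1,1),\qquad v_2=(1,-1,1),\qquad v_3=(1,1,-1).
\]
For $F\in\mathcal B$, we denote by $F(v;a,b)$ its value at $(x_1,x_2,x_3)=v$, $(s,t)=(a,b)$.

\begin{lem}\label{lemfour}
Let $I$ be Nijenhuis and let $F\in\mathcal B$ be homogeneous. If $F(v_0;-1,-1)=0$ and $F(v_r;1,-1)=0$ for $r=1,2,3$, then $\Phi(F)=0$.
\end{lem}

\begin{proof}
In the linear coordinates $u_1,u_2,u_3$, the vectors $v_1,v_2,v_3$ span the three axes. So a homogeneous polynomial of $R$ that vanishes at $v_1,v_2,v_3$ lies in the ideal $(u_1u_2,u_1u_3,u_2u_3)$. By Lemma \ref{lemtorsion}, it annihilates $\Theta$.

This applies to $F(x_i,-x_i)$. Since $y_i^2$ is central, the first sum in (\ref{defphi}) vanishes. Next, $g=F(-x_1,-x_2)\in R$ vanishes at $v_0,v_1,v_2$, and
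\[
g\,y_1y_2\Theta=y_1y_2\,g(-x_1,-x_2,x_3)\Theta.
\]
Changing the signs of the first two coordinates sends $v_1,v_2,v_3$ to $v_2,v_1,-v_0$. So this term vanishes too. The two remaining terms are handled by permuting the indices.
\end{proof}

\begin{thm}\label{thmnij}
Suppose that $I$ is Nijenhuis and $\Theta_{J,J}=\eta\Theta$. Then
\[
C_{\Theta_k}(I^mJ,I^nJ)=\big((-1)^m+(-1)^n\big)\,\eta\,\Theta_{k+m+n}\qquad\text{whenever }k+m+n\neq1.
\]
At level $1$, we have $(\Theta_1)_{J,J}=\eta\Theta_1+D$ and $C_\Theta(J,IJ)=\frac12D$. Moreover, $x_iD=0$ for $i=1,2,3$.
\end{thm}

\begin{proof}
Level $0$ is the hypothesis, and level $1$ follows from the definition of $D$ and (\ref{phivalues}).

Let $F\in\mathcal B$ be homogeneous of degree $d\geq2$, and suppose that $F(v_r;1,-1)$ has the same value $\varepsilon$ for $r=1,2,3$. At $v_1,v_2,v_3$ we have $x=1$ and $u_1u_2=0$, whereas $xu_1u_2\neq0$ at $v_0$. So there is $\beta\in\Rr$ such that Lemma \ref{lemfour} applies to $F-\varepsilon x^d-\beta x^{d-2}u_1u_2$. Since $\Phi$ is $R$-linear and $\Phi(1)=\eta\Theta$, we get
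\[
\Phi(F)=\eta\,(\varepsilon x^d+\beta x^{d-2}u_1u_2)\Theta=\varepsilon\eta\,\Theta_d.
\]
For the polynomial in (\ref{concphi}), $d=k+m+n$ and $\varepsilon=(-1)^m+(-1)^n$. This proves the formula. For $F=x_i\sigma$ we have $\varepsilon=0$, so $x_iD=2\Phi(x_i\sigma)=0$.
\end{proof}

\subsection{The case of a strongly compatible pair}

In this subsection we do not assume that $I$ is Nijenhuis. We write $D_I=xD$.

\begin{lem}\label{lemstrong}
Suppose that $(I,J)$ is strongly compatible. Then, for all $k,n\in\Nn$:
\begin{enumerate}
\item[a)] $w_n\Theta_k=y\Theta_{k+n}$ and $xy\Theta_k=-y\Theta_{k+1}$;
\item[b)] $x_1D=x_2D=x_3D$;
\item[c)] if $\Theta_{J,J}=\eta\Theta$, then $(y^2-\eta)S=0$.
\end{enumerate}
\end{lem}

\begin{proof}
a) By Theorem \ref{thmthree}, $xw_n\Theta_k=-w_n\Theta_{k+1}$. For $n=0$, this is the second identity. Together with (\ref{wn}), it gives $w_{n+1}\Theta_k=w_n\Theta_{k+1}$, and the first identity follows by induction.

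b) From (\ref{comm}), (\ref{relations}) and $x_2-x_1=u_1-u_2$, we get
\begin{align*}
\tfrac14(x_1-x_2)D&=\big(y_2y_3u_3u_1-y_1y_3u_3u_2+y_1y_2(u_1-u_2)u_3\big)\Theta\\
&=y_2(y_1+y_3)u_1u_3\Theta-y_1(y_2+y_3)u_2u_3\Theta.
\end{align*}
Both terms vanish by (\ref{psivalues}), because $\Psi=0$. The same argument applies to $x_2-x_3$.

c) By (\ref{psivalues}), $y_jS=0$ for every $j$. So it suffices to prove that $\eta S=0$. Let $Z$ be the product of the four operators $(y_1\pm y_2\pm y_3)^2-\eta$. It annihilates $\Theta$. It is invariant under each change of sign $y_j\mapsto-y_j$, so it is a polynomial in $y_1^2,y_2^2,y_3^2$ and is central. Its constant term is $\eta^4$. Therefore
\[
0=u_1u_2u_3Z\Theta=ZS=\eta^4S.\qedhere
\]
\end{proof}

\begin{thm}\label{thmstrong}
Suppose that $(I,J)$ is strongly compatible and $\Theta_{J,J}=\eta\Theta$. Then, for all $k,m,n\in\Nn$,
\[
(\Theta_k)_{I^mJ,I^nJ}-(-1)^n\eta\,\Theta_{k+m+n}=
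\begin{cases}
D&\text{if }(k+m,n)=(1,0),\\[2pt]
-\frac12D&\text{if }(k+m,n)=(0,1),\\[2pt]
\frac23D_I&\text{if }(k+m,n)=(2,0)\text{ or }(0,2),\\[2pt]
-\frac56D_I&\text{if }(k+m,n)=(1,1),\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
Moreover, $x_ix_jD=0$ for all $1\leq i,j\leq3$.
\end{thm}

\begin{proof}
Put
\[
a_{n,k}=w_ny\Theta_k-(-1)^n\eta\,\Theta_{k+n},\qquad b_k=a_{0,k}=(y^2-\eta)\Theta_k.
\]
By Lemma \ref{lemstrong} a), the left-hand side in the statement is $a_{n,k+m}$. We have $b_0=0$ and $b_1=D$.

Apply (\ref{wn}) to $y\Theta_k$ and use $xy\Theta_k=-y\Theta_{k+1}$. This gives
\begin{equation}\label{reca}
2a_{n+1,k}=-a_{n,k+1}-x\,a_{n,k}.
\end{equation}
In particular, $4a_{2,k}=b_{k+2}+2xb_{k+1}+x^2b_k$. On the other hand, $w_2$ commutes with $y$, because the $x_i^2$ are central. So $w_2y\Theta_k=yw_2\Theta_k=y^2\Theta_{k+2}$, that is, $a_{2,k}=b_{k+2}$. Hence
\begin{equation}\label{recb}
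3b_{k+2}=2xb_{k+1}+x^2b_k.
\end{equation}
From (\ref{reca}) and (\ref{recb}) we get
\[
a_{1,0}=-\tfrac12D,\qquad b_2=a_{2,0}=\tfrac23xD,\qquad a_{1,1}=-\tfrac56xD,\qquad b_3=\tfrac79x^2D.
\]
They also show, by induction, that $a_{n,k}$ is a real multiple of $x^{n+k-1}D$ whenever $n+k\geq1$. In view of Lemma \ref{lemstrong} b), it only remains to prove that $x_1^2D=0$.

For this, we compute $b_3$ in a second way, using the identity
\[
x^3=(x_1^2+x_2^2+x_3^2)\,x+2x_1x_2x_3+2u_1u_2u_3.
\]
The operator $x_1x_2x_3$ anti-commutes with $y$, so $(y^2-\eta)x_1x_2x_3\Theta=0$. By Lemma \ref{lemstrong} c), $(y^2-\eta)u_1u_2u_3\Theta=0$. Since the $x_i^2$ are central, it follows that
\[
b_3=(x_1^2+x_2^2+x_3^2)D=3x_1^2D.
\]
But we also have $b_3=\frac79x^2D=7x_1^2D$. Therefore $x_1^2D=0$.
\end{proof}

Combining Theorems \ref{thmthree} and \ref{thmstrong} with Lemma \ref{lemdefect}, we obtain the exact conditions for the existence of both hierarchies.

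\begin{cor}\label{corexact}
The following conditions are equivalent:
\begin{enumerate}
\item[i)] for every $\Theta_k$, the tensors $I^nJ$ are pairwise compatible Poisson tensors and all the pairs $(I^{2m+1},I^nJ)$ are compatible;
\item[ii)] $J$ is Poisson for $\Theta$, the pair $(I,J)$ is strongly compatible, and $(\ref{cocycle})$ holds.
\end{enumerate}
\end{cor}

\begin{rem}
By Proposition \ref{propnijstrong} and Lemma \ref{lemtorsion}, Corollary \ref{corexact} contains \cite[Theorem 3.19]{ALN}. By Proposition \ref{propclassical}, it also contains the hierarchy of bivectors $N^n\pi$ of \cite{MM,KSM}, with no condition on $N^2$.
\end{rem}

\section{Hierarchies of Poisson-Nijenhuis and deforming-Nijenhuis pairs}

We return to the pairs of \cite{ALN}, with no additional hypothesis. We then consider the Courant structures that they generate.

\subsection{Hierarchies of pairs for $\Theta_k$, $k\in\Nn$}

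The following is our main result on Poisson-Nijenhuis pairs.

\begin{thm}\label{main}
Let $(J,I)$ be a Poisson-Nijenhuis pair on a pre-Courant algebroid $(E,\Theta)$, and let $k,m,n\in\Nn$.
\begin{enumerate}
\item If $k+m+n\neq1$, then $(\Theta_k)_{I^mJ,I^nJ}=0$.
\item If $(k,n)\neq(1,0)$, then $(I^nJ,I^{2m+1})$ is a Poisson-Nijenhuis pair for $\Theta_k$.
\item At level $1$,
\[
\Theta_{I,J,J}=\Theta_{IJ,J}=-2\,\Theta_{J,IJ}=-\tfrac13\,\Theta_{\{J,\{I,J\}\}}.
\]
Thus $(\ref{cocycle})$ holds if and only if $J$ is Poisson for $\Theta_1$, and if and only if the Poisson tensors $J$ and $IJ$ are compatible for $\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
The pair is strongly compatible by Proposition \ref{propnijstrong}, and $D_I=0$ by Theorem \ref{thmnij}. So (1) and (3) follow from Theorem \ref{thmstrong}, with $\eta=0$, and Lemma \ref{lemdefect}. If $(k,n)\neq(1,0)$, then $k+2n\neq1$, so $I^nJ$ is Poisson for $\Theta_k$ by (1). Lemma \ref{lemtorsion} and Theorem \ref{thmthree} give the rest of (2).
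\end{proof}

For deforming-Nijenhuis pairs, \cite[Theorem 3.7]{ALN} assumes that $\Theta_{\{J,\{I,J\}\}}=\lambda_0\Theta_{J,J,I}$, with $\lambda_0$ outside a certain countable set. This is not needed when $k\neq1$, and no value of $\lambda_0$ has to be excluded when $k=1$.

\begin{thm}\label{maindeforming}
Let $(J,I)$ be a deforming-Nijenhuis pair for $\Theta$, with constant $\eta$, and let $m\in\Nn$. For every $k\neq1$, the pair $(J,I^{2m+1})$ is a deforming-Nijenhuis pair for $\Theta_k$, with the same constant $\eta$. It is a deforming-Nijenhuis pair for $\Theta_1$ if and only if $\Theta_{\{J,\{I,J\}\}}$ is a real multiple of $\Theta_1$.
\end{thm}

\begin{proof}
For every $\Theta_k$, the tensor $I^{2m+1}$ is Nijenhuis and forms a compatible pair with $J$, as in the previous proof. If $k\neq1$, Theorem \ref{thmnij} gives $(\Theta_k)_{J,J}=\eta\Theta_k$. Lemma \ref{lemdefect} gives $(\Theta_1)_{J,J}=-\frac13\big(\eta\Theta_1+\Theta_{\{J,\{I,J\}\}}\big)$.
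\end{proof}

The exceptional levels can only come from nilpotent Jordan blocks of $I$.

\begin{prop}\label{propsemisimple}
Assume the hypotheses of Theorem \ref{thmnij} or those of Theorem \ref{thmstrong}. If $\ker I=\ker I^2$ over a dense subset of $M$, then $D=0$. This is the case when $I$ is invertible, when $I$ is semisimple, and when $\langle.,.\rangle$ is definite.
\end{prop}

\begin{proof}
The form $D$ is given by differential operators, so it suffices to work on the dense open set where $I$ and $I^2$ have locally constant rank. There, the two ranks are equal, and $E$ is the direct sum of the subbundles $\ker I$ and $\operatorname{im}I^2$. Since $x_i^2D=0$, the form $D$ vanishes when one argument is a section of $\operatorname{im}I^2$. By (\ref{comm}),
\[
D=-4(u_1y_2y_3+u_2y_1y_3+u_3y_1y_2)\Theta,
\]
so $D$ also vanishes when all three arguments are sections of $\ker I$. For the last assertion, note that a skew-symmetric endomorphism of a Euclidean space is semisimple.
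\end{proof}

\subsection{Hierarchy of compatible Courant structures}

For a strongly compatible pair, Lemma \ref{lemstrong} a) gives $(\Theta_k)_{I^nJ}=\Theta_{I^{k+n}J}$. When $\Theta$ is Courant and $J$ is Poisson, these structures form a hierarchy even if $D\neq0$.

\begin{thm}\label{thmcourant}
Let $(E,\Theta)$ be a Courant algebroid. If $(I,J)$ is strongly compatible and $J$ is Poisson, then, for all $k,m,n\in\Nn$,
\[
\{\Theta_{I^mJ},\Theta_{I^nJ}\}=0\qquad\text{and}\qquad\{\Theta_k,\Theta_{I^nJ}\}=0.
\]
If $(J,I)$ is a Poisson-Nijenhuis pair, every real linear combination of the $\Theta_k$ and the $\Theta_{I^nJ}$ is a Courant structure.
\end{thm}

\begin{proof}
Let $K$ and $L$ be skew-symmetric. Applying the derivation $\{K,.\}$ to $\{\Theta,\Theta\}=0$ gives $\{\Theta,\Theta_K\}=0$. Applying $\{L,.\}$ then gives $\{\Theta_K,\Theta_L\}=-\{\Theta,\Theta_{K,L}\}$.

Put $B_{m,n}=\{\Theta_{I^mJ},\Theta_{I^nJ}\}=B_{n,m}$. By Theorem \ref{thmstrong}, $B_{m,n}=0$ unless $m+n$ is $1$ or $2$, and
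\begin{gather*}
B_{1,0}=-\{\Theta,D\},\qquad B_{0,1}=\tfrac12\{\Theta,D\},\\
B_{0,2}=-\tfrac23\{\Theta,D_I\},\qquad B_{1,1}=\tfrac56\{\Theta,D_I\}.
\end{gather*}
The symmetry $B_{1,0}=B_{0,1}$ forces $\{\Theta,D\}=0$. By Lemma \ref{lemstrong} a), $\{I,\Theta_{I^nJ}\}=-\Theta_{I^{n+1}J}$. Hence
\[
0=\{I,B_{0,1}\}=-B_{1,1}-B_{0,2}=-\tfrac16\{\Theta,D_I\}.
\]
So all the $B_{m,n}$ vanish.

The second identity holds for $k=0$. It follows for all $k$ by induction, since
\[
\{I,\{\Theta_k,\Theta_{I^nJ}\}\}=\{\Theta_{k+1},\Theta_{I^nJ}\}-\{\Theta_k,\Theta_{I^{n+1}J}\}.
\]
Finally, if $I$ is Nijenhuis for the Courant structure $\Theta$, then $\{\Theta_k,\Theta_m\}=0$ for all $k,m$, by \cite[Theorem 2.7]{ALN}. This gives the last assertion.
\end{proof}

\section{The exceptional levels}

We show that the exceptions in Theorems \ref{thmnij}, \ref{thmstrong} and \ref{main} occur, and that the criteria of Theorems \ref{thmthree} and \ref{thmfinite} contain no redundant equation. All the examples satisfy the Jacobi identity.

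\subsection{Level $1$ on the standard Courant algebroid}

Let $\mu$ be the standard Courant structure on $T\Rr^d\oplus T^*\Rr^d$, given by
\[
[X+\alpha,Y+\beta]=[X,Y]+\mathcal L_X\beta-i_Y\dd\alpha,\qquad\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X).
\]
For a constant endomorphism $L$ of $\Rr^d$, let $\mu_L$ be the deformation of $\mu$ by $I_L$. Its anchor is $X+\alpha\mapsto LX$, and it vanishes on constant sections. For a $2$-form $\omega$, put
\[
J_\omega(X+\alpha)=i_X\omega,\qquad \dd_L\omega=\sum_aL^*\dd\xi^a\wedge\frac{\partial\omega}{\partial\xi^a},
\]
where the $\xi^a$ are linear coordinates. We regard a $3$-form $H$ as a pre-Courant structure with zero anchor. We denote by $i_L$ the derivation of the algebra of forms that vanishes on functions and equals $L^*$ on $1$-forms. Then
\begin{equation}\label{rules}
(\mu_L)_{I_{L'}}=\mu_{LL'},\qquad(\mu_L)_{J_\omega}=\dd_L\omega,\qquad H_{I_L}=i_LH,\qquad H_{J_\omega}=0.
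\end{equation}
To check these rules, it suffices to compare anchors and values on constant sections. Only the second one needs a computation. For constant vector fields $X,Y,Z$, we have
\begin{gather*}
\mu_L(i_X\omega,Y,Z)=-LY\cdot\omega(X,Z)+LZ\cdot\omega(X,Y),\\
\mu_L(X,i_Y\omega,Z)=LX\cdot\omega(Y,Z),\qquad\mu_L(X,Y,i_Z\omega)=0,
\end{gather*}
and the sum is $\dd_L\omega(X,Y,Z)$. The form $(\mu_L)_{J_\omega}$ vanishes on constant sections when one of them is a $1$-form.

\begin{ex}\label{exone}
Take $\Theta=\mu$ on $\Rr^8$, with coordinates $p_0,p_1,q_0,q_1,r_0,r_1,z_0,z_1$. Define constant endomorphisms $K$ and $N$ by
\begin{gather*}
K^*\dd p_0=\dd p_1,\quad K^*\dd q_0=\dd q_1,\quad K^*\dd r_0=\dd r_1,\quad K^*\dd z_0=\dd z_1,\\
N^*\dd r_0=\dd z_0,\quad N^*\dd r_1=-\dd z_1,
\end{gather*}
the other coordinate differentials being sent to $0$. Then $K^2=N^2=KN+NK=0$. We omit wedge signs. Put $\Omega_{pq}=\dd p_0\,\dd q_1+\dd p_1\,\dd q_0$, define $\Omega_{qr}$ and $\Omega_{rp}$ in the same way, and let
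\begin{align*}
\omega={}&3p_1\Omega_{qr}+3q_1\Omega_{rp}-r_1\Omega_{pq}\\
&-p_0\,\dd q_1\,\dd r_1-q_0\,\dd r_1\,\dd p_1-3r_0\,\dd p_1\,\dd q_1.
\end{align*}
Each of the six terms satisfies $\omega(KX,Y)=\omega(X,KY)$. Hence
\[
I=I_K\qquad\text{and}\qquad J=I_N+J_\omega
\]
anti-commute. Since $I^2=0$, the torsion of $I$ corresponds to $\frac12\Theta_{I,I}=\frac12\mu_{K^2}=0$. So $I$ is Nijenhuis. A direct computation gives
\begin{gather*}
\dd\omega=\dd r_1\,\Omega_{pq}+3\,\dd r_0\,\dd p_1\,\dd q_1,\\
i_K\dd\omega=5\,\dd p_1\,\dd q_1\,\dd r_1=-\dd_K\omega,\\
i_N\dd\omega=-\dd z_1\,\Omega_{pq}+3\,\dd z_0\,\dd p_1\,\dd q_1=-\dd_N\omega.
\end{gather*}
By (\ref{rules}), it follows that
\begin{align*}
C_\Theta(I,J)&=\mu_{KN+NK}+\dd_K\omega+i_K\dd\omega=0,\\
\Theta_{J,J}&=\mu_{N^2}+\dd_N\omega+i_N\dd\omega=0.
\end{align*}
So $(J,I)$ is a Poisson-Nijenhuis pair. However, $(KN)^*$ sends $\dd r_0$ to $-\dd z_1$ and annihilates the other coordinate differentials, so
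\[
\Theta_{I,J,J}=\mu_{KN^2}+\dd_{KN}\omega+i_N\dd_K\omega=(3+5)\,\dd p_1\,\dd q_1\,\dd z_1\neq0.
\]
Thus $J$ is not Poisson for $\Theta_1$, and the Poisson tensors $J$ and $IJ$ are not compatible. \hfill$\diamondsuit$
\end{ex}

\subsection{Level $2$ and independence of the conditions}

Let $\mathcal A$ be the abstract algebra with generators $x_i,y_i$ and relations (\ref{relations}). Thus $\mathcal A=Q^{\otimes3}$, where $Q=\Rr\langle a,b\rangle/(ab+ba)$. It is a free left $R$-module on the monomials in $y_1,y_2,y_3$, and it is bigraded by the degrees in the $x_i$ and in the $y_i$. The group $\mathfrak S_3$ acts on it by permuting the indices.

\begin{lem}\label{lemrealize}
Let $\lambda$ be an $\mathfrak S_3$-invariant linear form on $\mathcal A$ supported in a single bidegree. There is a Courant algebroid $(E,\Theta)$ over a point, with anti-commuting skew-symmetric tensors $I$ and $J$, such that, for every $g\in\mathcal A$,
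\[
g\Theta=0\iff\lambda(\mathcal Ag)=0.
\]
\end{lem}

\begin{proof}
Let $U$ be the quotient of $Q$ by the monomials whose degree exceeds the total degree in which $\lambda$ is supported. On the finite-dimensional space $V=U\otimes\Rr^3$, the formula
\[
H(f_1\otimes\xi_1,f_2\otimes\xi_2,f_3\otimes\xi_3)=\lambda(f_1\otimes f_2\otimes f_3)\det(\xi_1,\xi_2,\xi_3)
\]
defines an alternating form. The bracket $[X+\alpha,Y+\beta]=H(X,Y,.)$ makes $E=V\oplus V^*$ a Lie algebra with central derived algebra, for which the natural pairing is invariant. This is a Courant algebroid over a point, with $\Theta=H$.

Let $K$ and $N$ be the right multiplications by $a$ and $b$ on the factor $U$, and put $I=I_K$, $J=I_N$. These tensors anti-commute. The form $g\Theta$ is given by the same formula as $H$, with $\lambda$ replaced by $f\mapsto\lambda(fg)$.
\end{proof}

We write $\kappa_n=\sum_jy_jx_j^nu_j\in\mathcal A$, so that $C_\Theta(I,I^nJ)=2\kappa_n\Theta$.

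\begin{ex}\label{extwo}
Let $\lambda$ be supported in bidegree $(2,2)$ and defined by
\begin{gather*}
\lambda(f\,y_iy_j)=f(1,1,1)\quad\text{for $i\neq j$ and $f\in R$ quadratic},\\
\lambda(x_i^2y_i^2)=-18,\quad\lambda(x_ix_jy_i^2)=0,\quad\lambda(x_j^2y_i^2)=6,\quad\lambda(x_jx_ly_i^2)=-6.
\end{gather*}
We apply Lemma \ref{lemrealize}. First,
\[
\lambda(x_1^2y^2)=-18+6+6+6=0,\qquad\lambda(x_1x_2y^2)=0+0-6+6=0.
\]
By symmetry, $\lambda(\mathcal Ay^2)=0$, so $J$ is Poisson. Next,
\[
y_1\kappa_n=x_1^nu_1y_1^2+(-x_2)^n(x_3-x_1)y_1y_2+(-x_3)^n(x_2-x_1)y_1y_3.
\]
The coefficients of the last two terms vanish at $(1,1,1)$, and $\lambda(x_iu_1y_1^2)=0$ for $i=1,2,3$. Hence $\lambda(Ry_1\kappa_n)=0$, and $\lambda(\mathcal A\kappa_n)=0$ for every $n$, by symmetry. So $(I,J)$ is strongly compatible. Finally,
\[
\lambda(y^2x^2)=\sum_i\lambda(x^2y_i^2)+2\sum_{i<j}\lambda\big((x_l-x_i-x_j)^2y_iy_j\big)=-54+6\neq0.
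\]
Thus $(\Theta_2)_{J,J}=\frac23D_I\neq0$, and all four exceptional values in Theorem \ref{thmstrong} are non-zero. In particular, $IJ$ is not Poisson for $\Theta$. \hfill$\diamondsuit$
\end{ex}

\begin{prop}
On Courant algebroids, none of the three equations $C_\Theta(I,I^nJ)=0$, $n\leq2$, follows from the other two. None of the six equations $C_\Theta(I^mJ,I^nJ)=0$, $m\leq n\leq2$, follows from the other five.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_r\in\mathcal A$ be $\mathfrak S_3$-invariant and bihomogeneous, all of the same degree in the $y_i$. Suppose that they are linearly independent over $R$. In that degree, the left ideal generated by $g_2,\dots,g_r$ is their $R$-span, so it does not contain $g_1$. Choose a linear form, supported in the bidegree of $g_1$, that vanishes on this ideal but not on $g_1$, and average it over $\mathfrak S_3$. Lemma \ref{lemrealize} then gives an example with $g_1\Theta\neq0$ and $g_2\Theta=\dots=g_r\Theta=0$.

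It remains to check independence over $R$. For $\kappa_n=\sum_j(-x_j)^nu_jy_j$, $n\leq2$, this follows from the Vandermonde determinant. For the elements $w_mw_n+w_nw_m$, $m\leq n\leq2$, the coefficients on $y_i^2$ and $2y_iy_j$ are the values of $s^mt^n+s^nt^m$ at the six points of Lemma \ref{lemsix}. These points have distinct coordinates $(\sigma,\tau)$, so the evaluation map $\mathcal B\to R^6$ has rank $6$. By Lemma \ref{lemsix}, its restriction to $\mathcal L$ has the same image. The six elements are therefore independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG1} M. Aldi, S. Da Silva and D. Grandini, \emph{A note on the shifted Courant-Nijenhuis torsion}, arXiv:2312.05441.

\bibitem{ADG2} M. Aldi, S. Da Silva and D. Grandini, \emph{Tensorial constraints for commuting endomorphisms of the generalized tangent bundle}, arXiv:2604.15691.

\bibitem{AG} M. Aldi and D. Grandini, \emph{Polynomial structures in generalized geometry}, arXiv:2106.02798.

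\bibitem{ALN} P. Antunes, C. Laurent-Gengoux and J. M. Nunes da Costa, \emph{Hierarchies and compatibility on Courant algebroids}, Pacific J. Math. \textbf{261} (2013), 1--32. Theorem numbers refer to arXiv:1111.0800 (November 2011).

\bibitem{AN} P. Antunes and J. M. Nunes da Costa, \emph{Nijenhuis and compatible tensors on Lie and Courant algebroids}, arXiv:1207.1994.

\bibitem{Bo} O. I. Bogoyavlenskij, \emph{General algebraic identities for the Nijenhuis and Haantjes tensors}, Izv. Math. \textbf{68} (2004), 1129--1141.

\bibitem{BDN} H. Bursztyn, T. Drummond and C. Netto, \emph{Courant-Nijenhuis algebroids}, arXiv:2305.03131.

\bibitem{CGM} J. F. Cari\~nena, J. Grabowski and G. Marmo, \emph{Courant algebroid and Lie bialgebroid contractions}, J. Phys. A \textbf{37} (2004), 5189--5202.

\bibitem{Gr} J. Grabowski, \emph{Courant-Nijenhuis tensors and generalized geometries}, arXiv:math/0601761.

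\bibitem{KS11} Y. Kosmann-Schwarzbach, \emph{Nijenhuis structures on Courant algebroids}, Bull. Braz. Math. Soc. \textbf{42} (2011), 625--649.

\bibitem{KS17} Y. Kosmann-Schwarzbach, \emph{Beyond recursion operators}, arXiv:1712.08908.

\bibitem{KSM} Y. Kosmann-Schwarzbach and F. Magri, \emph{Poisson-Nijenhuis structures}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{53} (1990), 35--81.

\bibitem{MM} F. Magri and C. Morosi, \emph{A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson-Nijenhuis manifolds}, Quaderno S 19, Universit\`a di Milano, 1984.

\bibitem{Ro} D. Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. \textbf{315} (2002), 169--185.

\end{thebibliography}

\end{document}
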